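\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{The Minimum Approximation Error of an Exponential Family\\
of Given Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(D_{N,k}\) be the least worst-case Kullback--Leibler error with which a
\(k\)-dimensional exponential family can approximate all probability
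distributions on \(N\) states. Rauh conjectured in 2013 that
\[
 D_{N,k}=\log\left\lceil\frac{N}{k+1}\right\rceil,
\]
and that the dimension-optimal families containing the uniform distribution
are partition models. We settle both assertions. The formula holds for all
\(N\) and \(k\). The second assertion holds exactly when \(k+1\) divides
\(N\) or \(N+1\), and in those cases we list all optimal families, with
arbitrary reference measure. Its first counterexample has seven states and
dimension two.
\end{abstract}

\section{Introduction and main theorem}

Let \(X\) be a set of \(N\) states, and let \(\Delta(X)\) be the simplex of
probability distributions on \(X\). The Kullback--Leibler divergence is
\[
 D(P\|Q)=\sum_{x\in X}P(x)\log\frac{P(x)}{Q(x)},
\]
with \(0\log0=0\). We use the same formula when \(Q\) is a positive vector
whose sum is not one.

Given a positive vector \(\nu\in\R^X\) and a linear subspace
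\(W\subseteq\R^X\) containing the constant functions, the
\textbf{exponential family} with reference measure \(\nu\) is
\begin{equation}
 \E(\nu,W)=\left\{\frac{\nu e^{w}}{\sum_x\nu(x)e^{w(x)}}:w\in W\right\}.
\end{equation}
We call \(K=\dim W\) its \textbf{rank}; its dimension is \(k=K-1\). The family
determines \(W\), which is spanned by the constants and the logarithms of
ratios of its members. It contains the uniform distribution exactly when
\(\log\nu\in W\). Put
\begin{equation}
 D(P\|\E)=\inf_{Q\in\E}D(P\|Q),
 \qquad
 \Lambda(\E)=\sup_{P\in\Delta(X)}D(P\|\E).
\end{equation}
For \(0\leq k<N\), let \(D_{N,k}\) be the infimum of \(\Lambda(\E)\) over all
exponential families of dimension \(k\) on \(X\). A family attaining this
infimum is \textbf{optimal}.

For families on disjoint state sets, the \textbf{direct sum}
\(\E_1\oplus\E_2\) consists of the mixtures \(\lambda Q_1+(1-\lambda)Q_2\)
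with \(Q_i\in\E_i\) and \(0<\lambda<1\). It is the exponential family with
subspace \(W_1\oplus W_2\), so ranks add. Let \(\U_t\) consist of the uniform
distribution on \(t\) states alone. A \textbf{partition model} is a direct sum
\(\U_{t_1}\oplus\cdots\oplus\U_{t_K}\), and its error is \(\log\max_i t_i\).

Write
\begin{equation}\label{eq:ms}
 K=k+1,\qquad m=\left\lceil\frac NK\right\rceil,\qquad
 N=mK-s,\qquad 0\leq s<K.
\end{equation}
The balanced partition model \(\U_m^{\oplus(K-s)}\oplus\U_{m-1}^{\oplus s}\)
has error \(\log m\). Rauh \cite{rauh2013} conjectured that no family of the
same dimension does better, that is, \(D_{N,k}=\log m\). He calls a family
\textbf{dimension \(D\)-optimal} if its error is at most \(D\) while every
family of smaller dimension has error greater than \(D\). The second part of
his conjecture states that the dimension \(D_{N,k}\)-optimal families
containing the uniform distribution are partition models.

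One further family enters the answer. For \(m\geq2\) and \(0<p<1\), take
\(2m-1\) states \(L\sqcup\{o\}\sqcup R\) with \(|L|=|R|=m-1\), and let
\(\T_{m,p}=\E(\nu,\operatorname{span}\{\one,a\})\), where
\begin{equation}\label{eq:T}
 \begin{array}{c|ccc}
  &L&o&R\\ \hline
  \nu&p&1&1-p\\
  a&p-1&0&p
 \end{array}
\end{equation}
Throughout, families are identified up to relabeling of the states.

\begin{theorem}\label{thm:main}
Let \(0\leq k<N\), and define \(K,m,s\) by \eqref{eq:ms}.

\par\smallskip
\noindent\textup{1.}\enspace Every exponential family \(\E\) of dimension
\(k\) on \(N\) states satisfies
\begin{equation}\label{eq:main}
 \boxed{\Lambda(\E)\geq\log\left\lceil\frac N{k+1}\right\rceil.}
\end{equation}
Consequently \(D_{N,k}=\log m\).

\par\smallskip
\noindent\textup{2.}\enspace If \(s=0\), the only optimal family is
\(\U_m^{\oplus K}\). If \(s=1\), the optimal families are exactly
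\begin{equation}\label{eq:list}
 \U_m^{\oplus(K-1)}\oplus\{Q\}
 \qquad\text{and}\qquad
 \U_m^{\oplus(K-2)}\oplus\T_{m,p},
\end{equation}
where \(Q\) is a distribution on \(m-1\) states with all masses at least
\(1/m\), and \(0<p<1\). For \(s\leq1\), the balanced partition model is the
only optimal family containing the uniform distribution.

\par\smallskip
\noindent\textup{3.}\enspace If \(s\geq2\), some optimal family contains the
uniform distribution and is not a partition model.
\end{theorem}

By part (1), an optimal family is dimension \(D_{N,k}\)-optimal precisely when
\(N>m(K-1)\), that is, when \(s<m\). Moreover, every dimension
\(D_{N,k}\)-optimal family is optimal in its own dimension. Parts (2) and (3)
therefore decide the second half of the conjecture.

\begin{corollary}\label{cor:second}
Suppose \(s<m\). The dimension \(D_{N,k}\)-optimal families containing the
uniform distribution are all partition models if and only if \(k+1\) divides
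\(N\) or \(N+1\). The smallest failure is \(N=7\), \(k=2\), where the family
\begin{equation}\label{eq:seven}
 Q\propto(1,\,1,\,t^{12},\,t^{13},\,u,\,u,\,u),\qquad t,u>0,
\end{equation}
has error \(D_{7,2}=\log3\).
\end{corollary}

Inverting \eqref{eq:main} gives the exact number of parameters needed for a
prescribed accuracy.

\begin{corollary}\label{cor:dimension}
For \(D\geq0\), the least dimension of an exponential family on \(N\) states
with error at most \(D\) is
\[
 \left\lceil\frac{N}{\lfloor e^D\rfloor}\right\rceil-1.
\]
\end{corollary}

The outputs of a linear softmax layer form an exponential family. The theorem
thus gives the exact worst case of the limitation known as the softmax
bottleneck \cite{yang2018}.

\begin{corollary}\label{cor:softmax}
Let \(0\leq k<N\). For every \(B\in\R^{N\times k}\) and \(b\in\R^N\), there is
a distribution \(P\) such that
\[
 D\bigl(P\,\|\operatorname{softmax}(Bh+b)\bigr)
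 \geq\log\left\lceil\frac N{k+1}\right\rceil
 \qquad\text{for all }h\in\R^k.
\]
The constant is sharp.
\end{corollary}

An exponential family encodes a distribution by \(k\) expectation values. For
many parameters, allowing an arbitrary continuous encoding brings no gain.

\begin{theorem}\label{thm:continuous}
Let \(f:\Delta(X)\to\R^k\) be continuous, and let \(g:\R^k\to\Delta(X)\) be
any map. Then
\begin{equation}\label{eq:continuous}
 \sup_{P}D\bigl(P\,\|\,g(f(P))\bigr)\geq\log\frac N{k+1}.
\end{equation}
If \(m\) is a prime power, the right-hand side can be replaced by \(\log m\),
which is sharp.
\end{theorem}

\begin{remark}
We do not list all optimal families when \(s\geq2\). Nor do we determine the
best constant in Theorem~\ref{thm:continuous} when \(s>0\) and \(m\) is not a
prime power. Rauh's conjecture asks for neither.
\end{remark}

The problem of maximizing the divergence from an exponential family was
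introduced by Ay \cite{ay2002}, and Mat\'u\v{s} \cite{matus2007} found
first-order conditions for the maximizers. See \cite{mra2013} for its use in
the study of neural networks and \cite{alexandr2023} for linear and toric
models. The closest earlier work is Rauh's paper \cite{rauh2013}. It proves
\begin{equation}\label{eq:rauh}
 D_{N,k}\geq\log\frac N{k+1},
\end{equation}
with equality only for partition models with equal blocks. It also shows that
\(\log2\) is the least positive error and describes the families of least
dimension that attain it. Thus the conjecture was known for \(s=0\) and for
\(m\leq2\), and in those cases part (2) of Theorem~\ref{thm:main} recovers
Rauh's classification. We know of no later progress on the other cases. The
rounding is not a lower-order effect. For \(N=2K+1\), the bound
\eqref{eq:rauh} tends to \(\log2\) as \(K\to\infty\), whereas the true value
is \(\log3\).

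The key idea comes from Lavi's determination of the maximum permanent of a
stochastic matrix of bounded rank \cite{lavi2026}. To show that an
\(N\times N\) stochastic matrix of rank at most \(K\) has a diagonal entry at
most \(1/\lceil N/K\rceil\), he takes a Tverberg partition of its rows and
counts the mass that the common point assigns to the parts
\cite[Theorem~3.1]{lavi2026}. In the present language, this says that some
point mass is far from any given \emph{linear} model. Point masses do not
suffice for exponential families, whose closure may contain all of them, but
the distributions carried by the Tverberg parts do. Tverberg partitions were
used earlier to produce orthogonal states with equal expectation values by
Knill, Laflamme and Viola \cite{klv2000}, in quantum error correction.

The argument proceeds in three steps. Section 2 shows that the best
approximation of a distribution depends only on its expectation values, and
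puts the problem in homogeneous form. Section 3 applies Tverberg's theorem to
obtain the sharp value, and shows that in an optimal family every Tverberg
tuple fills a face. Section 4 releases that face and passes to a family of
smaller rank. Section 5 uses this reduction inductively to determine the
equality cases.

\section{Projections and the homogeneous form}

\subsection{Fibers and faces}

Fix \(\E=\E(\nu,W)\) of rank \(K\). Let \(A\) be a \(K\times N\) matrix with
row space \(W\) and columns \(a_x\). Since \(W\) contains the constants, the
columns lie in an affine hyperplane that avoids the origin. The
\textbf{fiber} of \(P\) is \(\{P'\in\Delta(X):AP'=AP\}\).

A \textbf{face} is a nonempty set of the form \(\{x:h(x)=0\}\), where
\(h\in W\) and \(h\geq0\). Equivalently, it is the set of all states whose
columns lie in a given face of the polytope \(\operatorname{conv}\{a_x\}\).
The \textbf{rank} of a nonempty set \(Y\subseteq X\) is the dimension of the
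restriction \(W|_Y\). The columns indexed by a set of rank \(r\) span an
affine space of dimension \(r-1\).

The next lemma is classical; see \cite{csiszar1975,rauh2013}. We include its
short proof.

\begin{lemma}\label{lem:projection}
On each fiber, \(D(\cdot\|\nu)\) has a unique minimizer \(Q\). Its support
\(F\) is a face containing the support of every member of the fiber, and
\(Q=\nu e^w\) on \(F\) for some \(w\in W\). Every \(P\) in the fiber satisfies
\begin{equation}\label{eq:projection}
 D(P\|\E)=D(P\|Q)=D(P\|\nu)-D(Q\|\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let \(z\) be the common value of \(AP\) on the fiber, and let \(F\) correspond
to the smallest face of the polytope containing \(z\). All members of the
fiber are supported in \(F\). Since \(z\) lies in the relative interior of
that face, some member has support exactly \(F\). The minimizer \(Q\) exists
and is unique by compactness and strict convexity. Its support is \(F\),
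because \(t\log t\) has slope \(-\infty\) at zero. The Lagrange condition then
gives \(\log(Q/\nu)\in W|_F\).

If \(Q'\in\E\) or \(Q'=\nu\), the function \(\log(Q/Q')\) agrees on \(F\) with
an element of \(W\). It therefore has the same expectation under \(P\) and
\(Q\), and
\[
 D(P\|Q')=D(P\|Q)+D(Q\|Q').
\]
Taking \(Q'=\nu\) gives the second equality in \eqref{eq:projection}. For the
first, choose \(h\in W\), \(h\geq0\), vanishing exactly on \(F\). Along
\(Q'\propto\nu e^{w-th}\), the nonnegative term \(D(Q\|Q')\) tends to zero as
\(t\to\infty\).
\end{proof}

We call \(Q\) the \textbf{projection} of the fiber, and of each of its
members.

\subsection{Homogeneous form and direct sums}

For a nonnegative vector \(p\), write \(|p|=\sum_xp(x)\) and
\[
 G(p)=\sum_x\left(p(x)\log\frac{p(x)}{\nu(x)}-p(x)\right).
\]
The function \(G\) is additive over disjoint supports, and
\begin{equation}\label{eq:scaling}
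 G(\varepsilon p)=\varepsilon G(p)+|p|\,\varepsilon\log\varepsilon
 \qquad(\varepsilon>0).
\end{equation}

\begin{lemma}\label{lem:homogeneous}
For \(\Gamma\geq0\), we have \(\Lambda(\E)\leq\Gamma\) if and only if
\begin{equation}\label{eq:homogeneous}
 G(p)-G(p')\leq\Gamma|p|
\end{equation}
for all \(p,p'\geq0\) with \(p-p'\in W^\perp\).
\end{lemma}

\begin{proof}
The condition \(p-p'\in W^\perp\) implies \(|p|=|p'|\). By
\eqref{eq:scaling}, both sides of \eqref{eq:homogeneous} are then homogeneous
of degree one, so we may assume \(|p|=1\). The left-hand side becomes
\(D(p\|\nu)-D(p'\|\nu)\), and its maximum over \(p'\) is \(D(p\|\E)\) by
Lemma~\ref{lem:projection}.
\end{proof}

\begin{lemma}\label{lem:sum}
We have
\[
 \Lambda(\E_1\oplus\E_2)=\max\{\Lambda(\E_1),\Lambda(\E_2)\},
 \qquad
 \Lambda(\{Q\})=-\log\min_xQ(x).
\]
\end{lemma}

\begin{proof}
Write \(P=\mu P_1+(1-\mu)P_2\), and let \(d(\mu\|\lambda)\) denote the
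divergence between \((\mu,1-\mu)\) and \((\lambda,1-\lambda)\). Then
\begin{equation}\label{eq:chain}
 D\bigl(P\,\|\,\lambda Q_1+(1-\lambda)Q_2\bigr)
 =d(\mu\|\lambda)+\mu D(P_1\|Q_1)+(1-\mu)D(P_2\|Q_2).
\end{equation}
The first term has infimum zero over \(0<\lambda<1\), which proves the first
formula. The second holds because the convex function \(D(\cdot\|Q)\) is
maximized at a point mass.
\end{proof}

In particular, partition models have the error stated in Section 1.

\section{Tverberg theory and the sharp value}

\subsection{A diffuse support}

Tverberg's theorem \cite{tverberg1966} asserts that a list of at least
\((m-1)r+1\) points in an affine space of dimension \(r-1\) can be divided
into \(m\) parts with intersecting convex hulls. Repeated points are allowed.

A \textbf{Tverberg \(m\)-tuple} consists of \(m\) distributions in one fiber
with pairwise disjoint supports. Its \textbf{carrier} is the union of these
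supports. Applying the theorem to the columns of \(A\), we obtain:
\begin{equation}\label{eq:tverberg}
 \begin{gathered}
 \text{a set of rank \(r\) with at least \((m-1)r+1\) states}\\
 \text{contains the carrier of a Tverberg \(m\)-tuple.}
 \end{gathered}
\end{equation}

\begin{proposition}\label{prop:tuple}
Let \(P_1,\ldots,P_m\) be a Tverberg \(m\)-tuple with projection \(Q\). Then
\begin{equation}\label{eq:tuple}
 \boxed{\max_tD(P_t\|\E)\geq\log m.}
\end{equation}
If equality holds, then \(D(P_t\|\E)=\log m\) for every \(t\), and
\begin{equation}\label{eq:average}
 Q=\frac1m(P_1+\cdots+P_m).
\end{equation}
In that case the carrier of the tuple is a face.
\end{proposition}

\begin{proof}
Put \(S_t=\supp P_t\). Lemma~\ref{lem:projection} gives \(Q(S_t)>0\) and
\begin{equation}\label{eq:conditional}
 D(P_t\|\E)=D(P_t\|Q)=-\log Q(S_t)+D\bigl(P_t\,\|\,Q(\cdot\mid S_t)\bigr).
\end{equation}
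The sets \(S_t\) are disjoint, so \(\sum_tQ(S_t)\leq1\). One of them has
\(Q(S_t)\leq1/m\), which proves \eqref{eq:tuple}.

If equality holds, \eqref{eq:conditional} gives \(Q(S_t)\geq1/m\) for all
\(t\). Hence every \(Q(S_t)\) equals \(1/m\), and every last term in
\eqref{eq:conditional} vanishes. This is \eqref{eq:average}. The carrier is
then the support of \(Q\), which is a face.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of Theorem~\ref{thm:main}]
Since \(s<K\), we have \(N\geq(m-1)K+1\). By \eqref{eq:tverberg}, a Tverberg
\(m\)-tuple exists, and Proposition~\ref{prop:tuple} yields \eqref{eq:main}.
The balanced partition model attains the bound.
\end{proof}

We will use this result in the equivalent form
\begin{equation}\label{eq:count}
 \Lambda(\E)\leq\log m\quad\Longrightarrow\quad N\leq mK,
\end{equation}
valid for every positive integer \(m\).

\begin{proof}[Proof of Corollaries~\ref{cor:dimension} and~\ref{cor:softmax}]
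A family of rank \(K\) and error at most \(D\) exists exactly when
\(\lceil N/K\rceil\leq\lfloor e^D\rfloor\). This is equivalent to
\(K\geq N/\lfloor e^D\rfloor\), proving Corollary~\ref{cor:dimension}.

The distributions \(\operatorname{softmax}(Bh+b)\) form the family with
\(\nu=e^b\) and with \(W\) spanned by the constants and the columns of \(B\).
Its rank is at most \(k+1\), so \eqref{eq:tverberg} and
Proposition~\ref{prop:tuple} supply \(P\). For sharpness, take \(b=0\), and let
the columns of \(B\) be the indicators of \(k\) of the \(k+1\) blocks of a
balanced partition.
\end{proof}

\subsection{Continuous encodings}

We use the topological Tverberg theorem, due to B\'ar\'any, Shlosman and
Sz\H{u}cs \cite{bss1981} for primes and to \"Ozaydin and Volovikov for prime
powers; see \cite{volovikov1996}. If \(q\) is a prime power, every continuous
map to \(\R^k\) from a simplex with at least \((q-1)(k+1)+1\) vertices takes a
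common value on some \(q\) pairwise disjoint faces. To reach a prime we repeat
vertices, a device also used by Karasev \cite{karasev2014}.

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
Let \(q\) be a prime power and \(t\) a positive integer with
\(tN\geq(q-1)K+1\). Compose \(f\) with the marginal map
\(\Delta(X\times\{1,\ldots,t\})\to\Delta(X)\). The topological Tverberg
theorem gives \(q\) distributions with disjoint supports whose marginals
\(P_1,\ldots,P_q\) have a common value \(z\) under \(f\). Each state of \(X\)
lies in at most \(t\) of the sets \(\supp P_i\). With \(Q=g(z)\), it follows
that
\[
 \sum_{i=1}^qQ(\supp P_i)\leq t.
\]
Hence some \(i\) satisfies
\(D(P_i\|Q)\geq-\log Q(\supp P_i)\geq\log(q/t)\).

If \(m\) is a prime power, take \(q=m\) and \(t=1\). In general, let \(q\) tend
to infinity through the primes and put \(t=\lceil((q-1)K+1)/N\rceil\). Then
\(q/t\to N/K\), proving \eqref{eq:continuous}.

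Finally, let \(f\) record the masses of \(k\) blocks of a balanced partition
into \(k+1\) blocks, and let \(g\) spread the mass of each block uniformly over
it. Then \(P\leq m\,g(f(P))\) coordinatewise, so the error is at most
\(\log m\).
\end{proof}

\section{Releasing a face}

Let \(F\ne X\) be a face of rank \(r\), and put \(Y=X\setminus F\). The
functions in \(W\) that vanish on \(F\) form a subspace
\begin{equation}
 W'=\{w|_Y:w\in W,\ w|_F=0\}\subseteq\R^Y,
 \qquad \dim W'=K-r.
\end{equation}
A vector in \(\R^Y\) is orthogonal to all restrictions of elements of
\(W^\perp\) exactly when its extension by zero lies in \(W\). Therefore
\begin{equation}\label{eq:perp}
 (W')^\perp=\{u|_Y:u\in W^\perp\}.
\end{equation}

The following reduction is a form of the optimality conditions of
Mat\'u\v{s} \cite{matus2007}. We derive it from the homogeneous inequality.

\begin{proposition}\label{prop:release}
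Suppose \(D(P\|\E)=\Lambda(\E)\), and suppose the projection \(Q\) of \(P\) has
support \(F\ne X\). Then the indicator \(\one_F\) belongs to \(W\), the space
\(W'\) contains the constants, and there is a positive \(\nu'\in\R^Y\) with
\begin{equation}\label{eq:release}
 \boxed{\Lambda\bigl(\E(\nu',W')\bigr)\leq\Lambda(\E).}
\end{equation}
\end{proposition}

\begin{proof}
Write \(\Lambda=\Lambda(\E)\). Replacing \(\nu\) by \(\nu e^w\), with
\(w\in W\), does not change the family. By Lemma~\ref{lem:projection}, we may
thus assume \(\nu=Q\) on \(F\). Put \(\nu'=\nu|_Y\).

Let \(\rho,\rho'\) be nonnegative vectors on \(Y\) with
\(\rho'-\rho\in(W')^\perp\). By \eqref{eq:perp}, there is a vector \(v\)
supported on \(F\) with \(v+\rho'-\rho\in W^\perp\). For small
\(\varepsilon>0\), the vectors
\[
 p=P+\varepsilon\rho,
 \qquad
 p'=Q+\varepsilon v+\varepsilon\rho'
\]
are nonnegative, because \(Q\) is positive on \(F\). Their difference lies in
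\(W^\perp\).

The gradient of \(G\) at \(Q\), in the coordinates of \(F\), is
\(\log(Q/\nu)=0\). Hence \(G(Q+\varepsilon v)=G(Q)+O(\varepsilon^2)\). Also
\(G(P)-G(Q)=\Lambda\) by \eqref{eq:projection}. Since \(P\) is supported in
\(F\), equations \eqref{eq:scaling} and \eqref{eq:homogeneous} give
\[
 \Lambda+(|\rho|-|\rho'|)\,\varepsilon\log\varepsilon
 +\varepsilon\bigl(G(\rho)-G(\rho')\bigr)+O(\varepsilon^2)
 \leq\Lambda(1+\varepsilon|\rho|).
\]
Subtracting \(\Lambda\) and dividing by \(\varepsilon\), we obtain
\begin{equation}\label{eq:expansion}
 (|\rho'|-|\rho|)\log\frac1\varepsilon+G(\rho)-G(\rho')
 \leq\Lambda|\rho|+O(\varepsilon).
\end{equation}

Letting \(\varepsilon\to0\) shows that \(|\rho'|\leq|\rho|\). Interchanging
\(\rho\) and \(\rho'\) gives equality. Every element of \((W')^\perp\) is such
a difference \(\rho'-\rho\), so it has coordinate sum zero. This means
\(\one_Y\in W'\), and hence \(\one_F=\one-\one_Y\in W\).

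The logarithmic term in \eqref{eq:expansion} now vanishes, leaving
\(G(\rho)-G(\rho')\leq\Lambda|\rho|\). Lemma~\ref{lem:homogeneous}, applied on
\(Y\), proves \eqref{eq:release}.
\end{proof}

Combining this reduction with Tverberg's theorem bounds the rank of a smallest
carrier.

\begin{corollary}\label{cor:core}
Suppose that \(\E\) has rank \(K\) on \(N=mK-s\) states, where \(0\leq s<K\),
and that \(\Lambda(\E)\leq\log m\). Let \(F\) be the carrier of a Tverberg
\(m\)-tuple, chosen with as few states as possible, and let \(r\) be its rank.
Then \(F\) is a face, \(\one_F\in W\), and
\begin{equation}\label{eq:core}
 mr-s\leq|F|\leq(m-1)r+1.
\end{equation}
In particular, \(r\leq s+1\).
\end{corollary}

\begin{proof}
A tuple exists by \eqref{eq:tverberg}. By Proposition~\ref{prop:tuple}, each of
its members has divergence \(\log m=\Lambda(\E)\), and their projection has
support \(F\). If \(|F|>(m-1)r+1\), we could delete a state from \(F\) and
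apply \eqref{eq:tverberg} to find a smaller carrier. This proves the upper
bound.

If \(F=X\), then \(r=K\) and the remaining claims are immediate. Otherwise
Proposition~\ref{prop:release} gives \(\one_F\in W\), together with a family of
rank \(K-r\) on \(N-|F|\) states whose error is at most \(\log m\). By
\eqref{eq:count}, \(N-|F|\leq m(K-r)\), which is the lower bound.
\end{proof}

\section{Equality cases}

\subsection{The exceptional family}

\begin{lemma}\label{lem:T}
The family \(\T_{m,p}\) has error \(\log m\) and does not contain the uniform
distribution.
\end{lemma}

\begin{proof}
In \eqref{eq:T}, the value \(a(o)\) lies between the other two values of \(a\),
while \(\nu(o)\) exceeds the other two values of \(\nu\). Thus \(\log\nu\) is
not an affine function of \(a\), and the family omits the uniform
distribution. The lower bound on the error is \eqref{eq:main}.

The member of \(\T_{m,p}\) with parameter \(\theta\in\R\) gives mass \(y/Z\) to
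each state of \(L\), mass \(1/Z\) to \(o\), and mass \(y'/Z\) to each state of
\(R\), where
\[
 y=pe^{(p-1)\theta},\qquad y'=(1-p)e^{p\theta},\qquad Z=1+(m-1)(y+y').
\]
Call it \(Q_\theta\). Convexity of the exponential function gives
\(y+y'\geq1\).

By \eqref{eq:projection}, \(D(\cdot\|\T_{m,p})\) is convex on each fiber. It is
therefore enough to bound it at the vertices of the fibers. These have at most
two states in their support, with distinct values of \(a\). Reflection
exchanges \(L\) with \(R\) and \(p\) with \(1-p\), so four cases remain. In
each, \(\ell\) is a state of \(L\) and \(\lambda=P(\ell)\).

If \(P\) has support \(\{\ell,x\}\) with \(x\in R\), choose \(\theta\) so that
\(y/y'=\lambda/(1-\lambda)\). Then
\[
 D(P\|Q_\theta)=\log\frac Z{y+y'}\leq\log m.
\]

If \(P\) is supported in \(\{\ell,o\}\) and \(0\leq\lambda\leq p\), take
\(\theta=0\). Then \(Z=m\), and
\[
 D(P\|Q_0)=\log m+\lambda\log\frac\lambda p+(1-\lambda)\log(1-\lambda)
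 \leq\log m.
\]

If \(P\) has support \(\{\ell,o\}\) and \(p<\lambda<1\), choose \(\theta<0\) so
that \(y=\lambda/(1-\lambda)\). Then \(y'<1\), so \(Z\leq m(1+y)\), and
\[
 D(P\|Q_\theta)=\log\frac Z{1+y}\leq\log m.
\]

Finally, if \(\lambda=1\), then \(D(P\|Q_\theta)\to\log(m-1)\) as
\(\theta\to-\infty\).
\end{proof}

\subsection{Classification for \texorpdfstring{\(s\leq1\)}{s at most 1}}

\begin{theorem}\label{thm:classification}
Let \(m\geq2\), \(K\geq1\) and \(s\in\{0,1\}\). Suppose that \(\E\) has rank
\(K\) on \(mK-s\) states and that \(\Lambda(\E)\leq\log m\). If \(s=0\), then
\(\E=\U_m^{\oplus K}\). If \(s=1\), then \(\E\) has one of the forms
\eqref{eq:list}.
\end{theorem}

\begin{proof}
We induct on \(K\), treating both values of \(s\) together. If \(K=1\), the
family is a single distribution on \(m-s\) states. Its masses are at least
\(1/m\) by Lemma~\ref{lem:sum}, and the claim follows.

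Let \(K\geq2\), so that \(s<K\). Choose a Tverberg \(m\)-tuple with smallest
carrier \(F\), and let \(Q\) be its projection. By Corollary~\ref{cor:core},
the rank \(r\) of \(F\) is one or two.

\par\smallskip
\noindent\emph{Rank one.} The carrier contains \(m\) disjoint nonempty sets, so
\eqref{eq:core} gives \(|F|=m\). By \eqref{eq:average}, \(Q\) is uniform on
\(F\). Every function in \(W\) is constant on \(F\), and \(\one_F\in W\).
Therefore
\[
 \E=\U_m\oplus\E_1,
\]
where \(\E_1\) has rank \(K-1\) on \(m(K-1)-s\) states. Its error is at most
\(\log m\) by Lemma~\ref{lem:sum}, and the induction hypothesis applies.

\par\smallskip
\noindent\emph{Rank two.} Now \eqref{eq:core} forces \(s=1\) and \(|F|=2m-1\).
Point masses at \(m\) states with equal columns would form a tuple with a
smaller carrier. Hence
\begin{equation}\label{eq:nom}
 \text{no \(m\) states of \(X\) have the same column.}
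\end{equation}

Choose \(a\in W\) such that \(\one\) and \(a\) span \(W|_F\), and such that
\(a\) has expectation zero under the tuple. By minimality of \(F\), each
support in the tuple is either one state at which \(a=0\), or two states at
which \(a\) has opposite strict signs. Since \(|F|=2m-1\), there is exactly one
support of the first kind. Thus
\[
 F=L\sqcup\{o\}\sqcup R,\qquad |L|=|R|=m-1,
\]
with \(a<0\) on \(L\), \(a(o)=0\), and \(a>0\) on \(R\).

Every perfect matching between \(L\) and \(R\), together with the point mass at
\(o\), determines a Tverberg \(m\)-tuple in this same fiber. All these tuples
have projection \(Q\). Applying \eqref{eq:average} to each of them gives
\(Q(o)=1/m\) and
\[
 Q(\ell)+Q(x)=\frac1m,\qquad Q(\ell)a(\ell)+Q(x)a(x)=0
 \qquad(\ell\in L,\ x\in R).
\]
The first equation shows that \(Q=p/m\) on \(L\) and \(Q=(1-p)/m\) on \(R\),
for some \(0<p<1\). The second then shows that, after multiplication by a
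positive constant, \(a=p-1\) on \(L\) and \(a=p\) on \(R\). If \(F=X\), we
conclude that \(\E=\T_{m,p}\).

Suppose that \(F\ne X\). Proposition~\ref{prop:release} gives a family of rank
\(K-2\) on the remaining \(m(K-2)\) states, with subspace \(W'\) and error at
most \(\log m\). By induction, it is \(\U_m^{\oplus(K-2)}\). Hence \(W\) is
spanned by \(\one_F\), by \(a\), and by the indicators of \(K-2\) blocks of size
\(m\). Let \(B\) be one of these blocks. By \eqref{eq:nom}, \(a\) is not
constant on \(B\).

The set \(F\cup B\) has rank three, and its columns are affinely equivalent to
the points
\[
 \bigl(a(x),\one_B(x)\bigr)\in\R^2.
\]
Their convex hull is a trapezoid whose two parallel sides carry \(F\) and
\(B\). The set \((F\cup B)\setminus\{o\}\) has \(3(m-1)+1\) states, so it
contains the carrier \(S\) of a Tverberg \(m\)-tuple. By
Proposition~\ref{prop:tuple}, \(S\) is a face. It therefore consists of all
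states of \(F\cup B\) lying on some face of the trapezoid. Since \(o\notin S\),
that face is the side carrying \(B\), a lateral side, or a vertex.

If \(S=B\), the \(m\) supports are singletons and have the same column,
contrary to \eqref{eq:nom}. A lateral side carries states only at its two
endpoints. Members of one fiber supported there give the same mass to each
endpoint. So, for a lateral side as for a vertex, some column occurs in all
\(m\) supports. This again contradicts \eqref{eq:nom}. Hence \(F=X\), and the
induction is complete.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of Theorem~\ref{thm:main}]
If \(m=1\), then \(N=K\), \(s=0\) and \(W=\R^X\), so
\(\E=\U_1^{\oplus K}\). For \(m\geq2\), Theorem~\ref{thm:classification} shows
that every optimal family is listed. Lemmas~\ref{lem:sum} and~\ref{lem:T} show
that every listed family is optimal. A direct sum contains the uniform
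distribution exactly when each summand does. By Lemma~\ref{lem:T}, this leaves
only the balanced partition model.
\end{proof}

\subsection{Other optimal families for \texorpdfstring{\(s\geq2\)}{s at least 2}}

When the balanced partition has two short blocks, they can be deformed together
without affecting the error.

\begin{lemma}\label{lem:deform}
Let \(m\geq3\), and let \(\varepsilon>0\) satisfy
\((2m)^\varepsilon\leq1+1/(2m)\). On \(2m-2\) states, let \(a\) take the value
\(0\) on \(m-1\) states, the value \(1\) on \(m-2\) states, and the value
\(1+\varepsilon\) on one state. Then
\(\mathcal F_{m,\varepsilon}=\E(\one,\operatorname{span}\{\one,a\})\) has error
less than \(\log m\).
\end{lemma}

\begin{proof}
Put \(M=2m\) and \(B=\{x:a(x)>0\}\). Both \(B\) and its complement have \(m-1\)
states. Given \(P\), let \(\mu=P(B)\), and let \(\tau\) be the point of
\([1/M,M]\) nearest to \(\mu/(1-\mu)\in[0,\infty]\). Let \(Q_0\) be
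proportional to \(\tau\) on \(B\) and to \(1\) elsewhere.

The divergence \(d(\mu\|\tau/(1+\tau))\) is zero if \(\tau=\mu/(1-\mu)\).
Otherwise, by convexity in \(\mu\), it is at most its value at the nearer of
\(\mu=0\) and \(\mu=1\), namely \(\log(1+1/M)\). Hence \eqref{eq:chain} gives
\[
 D(P\|Q_0)\leq\log(m-1)+\log\left(1+\frac1M\right).
\]

The member \(Q\propto\tau^a\) of \(\mathcal F_{m,\varepsilon}\) is obtained
from \(Q_0\) by multiplying one coordinate by \(\tau^\varepsilon\) and
renormalizing. Therefore \(Q\geq M^{-\varepsilon}Q_0\) coordinatewise, and
\[
 D(P\|Q)\leq\log\left((m-1)\left(1+\frac1{2m}\right)^2\right)
 =\log\left(m-\frac1m+\frac{m-1}{4m^2}\right)<\log m.
\]
The bound does not depend on \(P\).
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of Theorem~\ref{thm:main}]
Let \(2\leq s<K\). Since \(N\geq K\), we have \(m\geq2\). For \(m\geq3\), take
\begin{equation}\label{eq:counter}
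 \E=\mathcal F_{m,\varepsilon}\oplus\U_{m-1}^{\oplus(s-2)}
 \oplus\U_m^{\oplus(K-s)}.
\end{equation}
For \(m=2\), let \(\mathcal I\) be the family of product distributions on
\(\{0,1\}^2\). It has rank three. The divergence from it is the mutual
information of two bits, so its error is \(\log2\). Take
\[
 \E=\mathcal I\oplus\U_1^{\oplus(s-2)}\oplus\U_2^{\oplus(K-s-1)}.
\]

In both cases \(\E\) has rank \(K\) on \(mK-s\) states and contains the uniform
distribution. Its error is \(\log m\) by Lemmas~\ref{lem:sum}
and~\ref{lem:deform}. It has \(K+1\) distinct columns, whereas a partition
model of rank \(K\) has exactly \(K\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Since \(s<m\), the dimension \(D_{N,k}\)-optimal families are exactly the
optimal families of dimension \(k\). The condition \(s\leq1\) says that \(K\)
divides \(N\) or \(N+1\), so the equivalence follows from parts (2) and (3) of
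Theorem~\ref{thm:main}. A failure requires \(2\leq s<\min\{m,K\}\), and
therefore \(N\geq(m-1)K+1\geq7\). For \(m=K=3\) and \(s=2\), the choice
\(\varepsilon=1/12\) is admissible in Lemma~\ref{lem:deform}, because
\((7/6)^{12}>6\). With this choice, \eqref{eq:counter} is the family
\eqref{eq:seven}.
\end{proof}

\end{document}
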